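\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\BH}{\mathbb H}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\prob}{\mathbf P}
\newcommand{\up}{\mathbf P^{\uparrow}}
\newcommand{\ev}{\mathbf E}
\newcommand{\harm}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Stationary DLA from an arbitrary initial set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that stationary diffusion limited aggregation (SDLA) in the upper half plane exists from every initial set, and that this fails in every dimension $d\ge3$. The planar process is unique in law if the initial set is the region under an arbitrary graph, or if its height grows at most like the square root of the distance to the origin. For stationary ergodic initial sets of these kinds, the process is ergodic.
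\end{abstract}
\maketitle

\section{Introduction}

In diffusion limited aggregation (DLA), introduced by Witten and Sander \cite{WS}, random walks arrive from infinity and stick to a growing set. To model deposition on an infinite surface, Procaccia and Zhang \cite{PZ1} defined the stationary harmonic measure in the upper half plane. Procaccia, Ye and Zhang \cite{PYZ} constructed the corresponding process, stationary DLA (SDLA), from a flat line and proved that it is ergodic. They remarked that the construction extends to initial forests whose tree at position $n$ has diameter at most $\log|n|$. Mu, Procaccia and Zhang \cite{MPZ} then showed that SDLA describes the bulk of DLA grown on a long segment. An off-lattice analogue, also grown from a flat line, was constructed in \cite{BPT}.

A rough initial surface raises two difficulties. The rates are unbounded, so that a discrepancy between two copies of the process may multiply very quickly. They are also discontinuous in the product topology: a change arbitrarily far away can make all of them vanish \cite{PZ2}.

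In this paper we remove every assumption on the initial set from the existence theorem. This is possible only in the plane. We also show, for large classes of initial sets, that the rates determine the law of the process, a question not addressed in \cite{PYZ}. For this we estimate the relative entropy caused by discrepancies, where \cite{PYZ} estimates their number.

\section{Statement of Results}

Let $\BH=\BZ\times\BZ_{\ge0}$ and $L_n=\BZ\times\{n\}$. Write $|\cdot|$ for the Euclidean norm, $\br z=2+|z|$, and $B(z,r)$ for the open lattice ball. Let $\harm_A(e)$ be the stationary harmonic measure of the directed edge $e=x\to y$ with respect to $A\subset\BH$, recalled in Section \ref{sec:prelim}. It vanishes unless $x\in A$ and $y\notin A\cup L_0$.

An \textbf{SDLA from $A_0\subset\BH$} is a family of stopping times $\sigma_e\in(0,\infty]$, indexed by the directed edges of $\BH$, with two properties. The finite $\sigma_e$ are a.s.\ distinct, and with
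\[
A_t=A_0\cup\{y:\ \sigma_{x\to y}\le t\text{ for some }x\},
\]
each of the processes
\begin{equation}\label{eq:mart}
M^e_t=\ind_{\{\sigma_e\le t\}}-\int_0^t\harm_{A_s}(e)\,ds
\end{equation}
is a martingale. We say that $e=x\to y$ \emph{rings} at time $\sigma_e$, and if it rings we call $x$ the \emph{parent} of $y$. Convergence in law refers to $(\sigma_e)_e$ in the product of copies of $[0,\infty]$. For finite $A_0$ the process is a countable Markov chain, the half plane DLA of \cite{PZ1}. We denote by $A^n$ this chain started from $A_0\cap B(0,n)$.

\begin{theorem}\label{thm:exist}
For every $A_0\subset\BH$ there is an SDLA from $A_0$, defined for all time. Indeed, every subsequential limit in law of $A^n$ is one. If the stationary harmonic measure of $A_0\cup L_0$ is not identically zero, then for every SDLA from $A_0$, a.s.\ the same is true of $A_t\cup L_0$ for all $t$.
\end{theorem}

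\begin{theorem}\label{thm:unique}
Suppose that $\Gamma=A_0\cup L_0$ satisfies one of the following conditions.
\begin{enumerate}[(i)]
\item $\Gamma=\{z\in\BH: z_2\le\gamma(z_1)\}$ for an arbitrary function $\gamma:\BZ\to\BZ_{\ge0}\cup\{\infty\}$.
\item $z_2=O(\br z^{1/2})$ for $z\in\Gamma$.
\item $\Gamma$ is connected and $z_2=O(\br z^{4/7})$ for $z\in\Gamma$.
\end{enumerate}
Then the SDLA from $A_0$ is unique in law. It is a Markov process, and it is the limit in law of $A^n$.
\end{theorem}

For $A_0=L_0$ the chains $A^n$ are those of \cite{PYZ}, so the process constructed there is the only one with the prescribed rates. The ergodic theorem of \cite{PYZ} extends as well.

\begin{theorem}\label{thm:ergodic}
Let $A_0$ be a random set which is stationary and ergodic under $\BZ\times\{0\}$ and a.s.\ satisfies one of (i)--(iii). Then the joint law of $A_0$ and the SDLA from $A_0$ is stationary and ergodic.
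\end{theorem}

This covers every stationary ergodic height function. By the Borel--Cantelli lemma it also covers every stationary ergodic set whose maximal height in a given column is square integrable.

The same definitions make sense in $\BZ^{d-1}\times\BZ_{\ge0}$, with $L_0$ the boundary hyperplane.

\begin{theorem}\label{thm:non}
For every $d\ge3$ there is a set $A_0\supset L_0$, connected if $d\ge4$, from which no SDLA exists on any time interval $[0,T]$ with $T>0$.
\end{theorem}

\begin{remark}
We do not know whether uniqueness holds for every planar $A_0$, and we do not claim that the exponents in (ii) and (iii) are optimal. Our convergence is in law, whereas \cite{PYZ} obtains almost sure convergence under a coupling for the flat line.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $S$ be simple random walk, and let $\tau_A$ be the first $n\ge0$ with $S_n\in A\cup L_0$. Let $G_A$ be the Green function of the walk killed at $\tau_A$, and $G=G_\emptyset$. Put
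\[
\Delta f(x)=\ev_xf(S_1)-f(x),\qquad |\nabla f|^2(x)=\ev_x(f(S_1)-f(x))^2 .
\]
The notation $\lesssim$ hides constants that do not depend on sites or radii. We use freely the Harnack inequality, the difference estimates for harmonic functions, the mean value inequality, and the asymptotics of the potential kernel; see \cite{LL}. We also use the standard half plane estimates
\begin{gather}
\sum_{w\in L_n}G(y,w)=4\min(y_2,n),\qquad G(y,w)\lesssim\frac{y_2w_2}{|y-w|^2},\label{eq:green}\\
\prob_y\Big(\max_{n\le\tau_\emptyset}|S_n|\ge r\Big)\lesssim \frac{y_2}r\qquad(r\ge2|y|).\label{eq:ruin}
\end{gather}

\begin{proposition}[Beurling estimate, \cite{K1,LLB}]
If $F\subset\BZ^2$ is connected and contains $a$ and a point outside $B(a,r)$, then the walk from $y$ leaves $B(a,r)$ before hitting $F$ with probability at most $C((1+|y-a|)/r)^{1/2}$.
\end{proposition}

Define
\[
h_A(y)=y_2-\ev_y[(S_{\tau_A})_2],
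\]
and set $h_A=0$ below $L_0$. For $x\in A$, the stationary harmonic measure $\harm_A(x\to y)$ is defined in \cite{PZ1} as the limit, as $N\to\infty$, of $\sum_{z\in L_N}\prob_z(S_{\tau_A-1}=y,\,S_{\tau_A}=x)$. By reversibility and \eqref{eq:green} this sum equals
\[
\frac14\sum_{z\in L_N}G_A(y,z)=\min(y_2,N)-\ev_y\min((S_{\tau_A})_2,N).
\]
Hence $\harm_A(x\to y)=\ind_{\{x\in A\}}h_A(y)$.

Let $\up$ be the law of the \emph{conditioned walk} on $\BH\setminus L_0$, which steps from $x$ to a neighbor $y$ with probability $y_2/(4x_2)$. Then
\begin{equation}\label{eq:h}
h_A(y)=y_2\,\up_y(S\text{ never visits }A).
\end{equation}
Thus $0\le h_A(y)\le y_2$ on $\BH$, and $h_A$ decreases as $A$ grows. It is harmonic off $A\cup L_0$ and subharmonic on $\BZ^2$. The strong Markov property gives
\begin{equation}\label{eq:diff}
h_A(w)-h_{A'}(w)=\ev_w[h_A(S_{\tau_{A'}})],\qquad A\subset A'.
\end{equation}
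Let $\phi\ge\ind_{B(0,R)}$ be supported in $B(0,2R)$, with $|\Delta\phi|\lesssim R^{-2}$. Summation by parts gives, uniformly in $A$,
\begin{equation}\label{eq:flux}
\sum_{x\in B(0,R)}\Delta h_A(x)\le\sum h_A\Delta\phi\lesssim R .
\end{equation}
So the total rate of a finite aggregate grows at most linearly in the number of added sites, and the chains $A^n$ do not explode.

Call $A$ \emph{transient} if the conditioned walk a.s.\ visits it finitely often, and \emph{recurrent} if it a.s.\ visits it infinitely often. Transience is the lattice form of minimal thinness at infinity \cite{Doob}.

\begin{lemma}\label{lem:01}
\begin{enumerate}[(a)]
\item Every set $A$ is transient or recurrent, and it is recurrent if and only if $h_A\equiv0$.
\item If $F$ is recurrent and $\up_z(S\text{ visits }A)\ge c>0$ for all but finitely many $z\in F\setminus L_0$, then $A$ is recurrent.
\item The set $\{z: z_2\le\br z^{1/4}\}$ is transient.
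\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(y)$ be the probability of infinitely many visits to $A$. The odd reflection of $y_2f(y)$ is harmonic on $\BZ^2$ with at most linear growth, hence linear. So $f$ is constant, and it is $0$ or $1$ by L\'evy's zero--one law. Now (a) follows from \eqref{eq:h} and the Markov property.

The conditional probability, given $S_0,\dots,S_n$, of a visit to $A$ at or after time $n$ converges a.s.\ to the indicator of infinitely many visits. This gives (b).

The conditioned walk from $(0,1)$ has Green function $z_2G((0,1),z)\lesssim z_2^2/\br z^2$, which is summable over the set in (c).
\end{proof}

Note that $h_A\not\equiv0$ if and only if $\harm_{A\cup L_0}\not\equiv0$, since $h_A$ is either positive or zero throughout each component of $\BH\setminus(A\cup L_0)$.

\section{Sublinear growth of the aggregate}

For $L_0\subset\Gamma\subset\BH$ we write throughout
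\[
g=h_\Gamma,\qquad \rho(z)=\operatorname{dist}(z,\Gamma)\le z_2,
\]
and we define the envelopes
\begin{align*}
E_K(\Gamma)&=\{z\in\BH:\ \rho(z)\le K\log\br z\ \text{ or }\ \rho(z)^{3/2}\le Kg(z)\},\\
F_K(\Gamma)&=\{z\in\BH:\ \rho(z)\le K\log\br z+(Kz_2)^{2/3}\}.
\end{align*}
Then $E_K(\Gamma)\subset F_K(\Gamma)$, and $F_K(\Gamma)$ increases with $\Gamma$. The next lemma is a local version of Kesten's path counting argument \cite{K2}.

\begin{lemma}\label{lem:env}
For all $K,T,\eta>0$ there is $K'$, independent of $\Gamma$, such that every SDLA with $\Gamma\subset A_0\cup L_0\subset E_K(\Gamma)$ satisfies $\prob(A_T\subset E_{K'}(\Gamma))\ge1-\eta$.
\end{lemma}

\begin{proof}
Let $z\notin E_{K'}(\Gamma)$ and $r=\rho(z)$. By the Harnack inequality, $g\le Cg(z)$ on $B(z,3r/4)$. So if $K'$ is large, $B(z,r/2)$ is disjoint from $E_K(\Gamma)$, and hence from $A_0$.

A parent is present strictly before its child is added. Therefore the ancestral line of any $x\in A_s$ is a self-avoiding path in $A_s$ which ends in $A_0$ or is infinite. If $x\in B(z,r/4)$, this path leaves $B(x,r/4)$. Since $h_{A_s}\le g$, the Beurling estimate shows that every edge with tail in $B(z,r/4)$ has, at all times, rate at most
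\[
\lambda=Cr^{-1/2}g(z)\le Cr/K'.
\]
Let $k=\lfloor r/4\rfloor-1\ge r/8$. If $z\in A_T$, the edges of one of the $4^k$ paths of length $k$ ending at $z$ ring in order by time $T$. Compensating one edge at a time gives, for large $K'$,
\[
\prob(z\in A_T)\le 4^k\frac{(\lambda T)^k}{k!}\le\Big(\frac{CT}{K'}\Big)^k\le e^{-r/8}\le\br z^{-K'/8}.
\]
The sum of the last expression over $z$ tends to $0$ as $K'\to\infty$.
\end{proof}

The following lemma is the point where dimension two is essential.

\begin{lemma}\label{lem:thin}
If $\Gamma$ is transient, then so is $F_K(\Gamma)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:01}(c) we need only consider $z\in F_K(\Gamma)$ with $z_2>\br z^{1/4}$. For all but finitely many such $z$ there is $a\in\Gamma$ with $|z-a|\le z_2^{3/4}$. In this range $G(z,a)=\frac2\pi\log\frac{z_2}{1+|z-a|}+O(1)$, so
\[
\up_z(S\text{ visits }a)=\frac{a_2}{z_2}\,\frac{G(z,a)}{G(a,a)}\ge\frac14-o(1).
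\]
Now apply Lemma \ref{lem:01}(b).
\end{proof}

If $\Gamma$ is connected, apply the Beurling estimate in the ball of radius $2z_2$ around a point of $\Gamma$ nearest to $z$. This gives
\begin{equation}\label{eq:conn}
g(z)\lesssim(\rho(z)z_2)^{1/2},\quad\text{and hence}\quad \rho(z)\lesssim z_2^{1/2}+\log\br z\ \text{ on }E_K(\Gamma).
\end{equation}

\section{Proof of Theorem \ref{thm:exist}: Existence of the SDLA}

The space of families $(\sigma_e)$ is compact and metrizable, so subsequential limits exist. Along a convergent subsequence we may assume, by Skorokhod's theorem, that $\sigma^n_e\to\sigma_e$ a.s.\ for every $e$.

The rate of $e=x\to y$ is at most $y_2$. Hence $\sigma^n_e$ falls in a given time interval of length $\delta$ with probability at most $y_2\delta$. The same bound holds for the interval of length $\delta$ following the ring of another given edge. So the limiting times have no atoms in $[0,\infty)$, and the finite ones are distinct. For fixed $t$ and $R$ it follows that a.s.\ $A^n_t$ and $A_t$ agree in $B(0,R)$ for large $n$.

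We claim that $h_{A^n_t}(y)\to h_{A_t}(y)$ in probability. Let $\Gamma=A_0\cup L_0$. If $\Gamma$ is recurrent, then $h_{A_t}=0$, and $h_{A^n_t}\le h_{A^n_0}\downarrow0$ by \eqref{eq:h}.

Suppose that $\Gamma$ is transient. Apply Lemma \ref{lem:env} to the sets $A^n_0\cup L_0\subset\Gamma$. Given $\eta>0$, it provides $K$ such that $\prob(A^n_{t+1}\subset F_K(\Gamma))\ge1-\eta$ for all $n$. Then also $\prob(A_t\subset F_K(\Gamma))\ge1-\eta$. If $A^n_t$ and $A_t$ lie in $F_K(\Gamma)$ and agree in $B(0,R)$, then by \eqref{eq:h}
\[
|h_{A^n_t}(y)-h_{A_t}(y)|\le y_2\,\up_y\big(S\text{ visits }F_K(\Gamma)\setminus B(0,R)\big).
\]
By Lemma \ref{lem:thin} the right side tends to $0$ as $R\to\infty$. This proves the claim.

By bounded convergence, the martingales \eqref{eq:mart} of $A^n$ converge in $L^1$ to $M^e_t$ for each $t$. Thus $\ev[\Phi\cdot(M^e_t-M^e_s)]=0$ whenever $s<t$ and $\Phi$ is a function of finitely many indicators $\ind_{\{\sigma_{e_i}\le s_i\}}$ with $s_i\le s$. So the limit is an SDLA in its own filtration.

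Finally, if $\Gamma$ is transient, Lemmas \ref{lem:env} and \ref{lem:thin} show that for any SDLA a.s.\ every $A_t$ is transient. By Lemma \ref{lem:01}(a) this is the last assertion of the theorem. \qed

\section{Truncated processes and the entropy of discrepancies}

We compare an arbitrary SDLA with a finite chain which depends only on the initial set. The argument has three parts.
\begin{enumerate}[(I)]
\item Each site is given a deadline, and additions after the deadline are ignored. Ignoring them raises the other rates, at an entropy cost that is quadratic in the change.
\item The deadlines are shifted at random. The average cost of an ignored site is then controlled by the squared oscillation of the deadline along a random walk.
\item These costs telescope to a deterministic energy, which is small if the deadline varies slowly.
\end{enumerate}
Slow deformations with quadratic cost are familiar from entropy proofs of the Mermin--Wagner theorem \cite{FP}. Entropy comparisons of one-dimensional particle systems appear in \cite{RV}.

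Let $L_0\subset\Gamma\subset E$, where $E$ is transient, and put $v=g-h_E$. Fix $T>0$. For a finitely supported $\Theta:\BZ^2\to[0,2T]$ define, with $0/0=0$,
\[
q(w)=|\nabla\Theta|^2(w)+|\Delta\Theta(w)|\sum_{w'}G(w,w')|\Delta\Theta(w')|,\qquad
\mathcal E=\sum_{w\in\BH}\frac{v(w)^2}{g(w)}\,q(w).
\]

\begin{proposition}\label{prop:entropy}
Let $\Gamma\subset A_0\cup L_0\subset E$. There is a probability measure $Q$, depending only on $A_0,T,\Theta$, with the following property. For every SDLA from $A_0$, the law $P$ of $(\sigma_{x\to y}\wedge T:\ \Theta(y)=2T)$ satisfies
\[
\|P-Q\|_{TV}\le\prob(A_T\not\subset E)+C_T\big(\mathcal E+\sqrt{\mathcal E}\big).
\]
\end{proposition}

\begin{proof}
Let $\sigma_z$ be the time at which $z\notin A_0$ is added. Let $A^z$ be the set of sites present strictly before $\sigma_z$, and $m_z=h_{A^z}(z)$. Put
\[
\zeta_1=T\wedge\inf\{t:A_t\not\subset E\},\qquad \mathcal Z=\{z\notin A_0:\sigma_z<\zeta_1\}.
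\]
Let $\beta=v/g$, with $\beta=1$ where $g=0$.

\emph{Step 1: a telescoping bound.}
Each $z\in\mathcal Z$ has a neighbor in $A^z$, so $G_{A^z}(z,z)\le4$. By \eqref{eq:diff},
\[
h_{A^z}(w)-h_{A^z\cup\{z\}}(w)=m_z\frac{G_{A^z}(w,z)}{G_{A^z}(z,z)}\ge\frac14m_zG_{A^z}(z,w).
\]
If $\sigma_z<\sigma_{z'}$, then $A^z\cup\{z\}\subset A^{z'}$. So the left sides, summed over any finite subset of $\mathcal Z$, give at most $g(w)-h_E(w)$. Consequently
\begin{equation}\label{eq:tel}
\sum_{z\in\mathcal Z}m_z\sum_wG_{A^z}(z,w)\beta(w)q(w)\le4\mathcal E .
\end{equation}

\emph{Step 2: the truncated process.}
Fix $u\in[0,T]$ and let $\theta=\Theta-u$. Call $y$ \emph{active} at time $t$ if $t\le\theta(y)$. Let $Q_u$ be the law on $[0,T]$ of the chain from $A_0$ in which, when the aggregate is $A$, the edge $x\to y$ rings at rate $\harm_A(x\to y)\ind_{\{y\text{ active}\}}$. Only finitely many edges are involved. For the given SDLA set
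\[
\hat A_t=A_0\cup\{y:\sigma_y\le t\wedge\theta(y)\},\qquad
\mathcal D_t=A_t\setminus\hat A_t=\{z:\theta(z)<\sigma_z\le t\}.
\]
We call the sites of $\mathcal D_t$ discrepancies. Let $\zeta_2$ be the first time at which an edge from a discrepancy to an active site rings, and let $\zeta=\zeta_1\wedge\zeta_2$.

Up to time $\zeta$, record the rings of the edges $x\to y$ with $x\in\hat A_{t-}$ and $y$ active. After $\zeta$, continue the recorded process with the dynamics of $Q_u$, using independent randomness. Call the resulting law $\tilde P_u$.

Before $\zeta$ such an edge has rate $a=h_{A_t}(y)$, while $Q_u$ prescribes $b=h_{\hat A_t}(y)\ge a$. By the likelihood formula for point processes \cite[Chapter VI]{Br}, the relative entropy accumulates at rate $a\log(a/b)-a+b\le(b-a)^2/b$. Replacing $a$ by its conditional expectation given the recorded past only lowers the expected rate, by convexity. Hence
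\begin{equation}\label{eq:ent}
\operatorname{Ent}(\tilde P_u\,|\,Q_u)\le\ev\int_0^{\zeta}I_t\,dt,\qquad
I_t=\sum_{\substack{x\to y:\ x\in\hat A_t\\ y\text{ active}}}\frac{(h_{\hat A_t}(y)-h_{A_t}(y))^2}{h_{\hat A_t}(y)}.
\end{equation}

\emph{Step 3: a bound on $I_t$.}
Fix $t<\zeta$ and $y$ with $h_{\hat A_t}(y)>0$. Consider the walk with law $\up_y$ further conditioned to avoid $\hat A_t$. It is a Markov chain, and from a site $w$ it visits $\mathcal D_t$ with probability
\[
p(w)=1-h_{A_t}(w)/h_{\hat A_t}(w)\le\beta(w).
\]
It visits only finitely many discrepancies, since $E$ is transient. Among those it visits, let $Z$ be the one that was added first.

Let $\nu_\lambda=\min\{n\ge0:\beta(S_n)\le\lambda\}$. A visit to $\mathcal D_t$ at or after $\nu_\lambda$ has probability at most $\lambda$. So with probability at least $(p(y)-\lambda)_+$, the site $Z$ exists and is reached before $\nu_\lambda$. The event $Z=z$ says that the walk visits $z$ and avoids
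\[
C_z=\hat A_t\cup\{z'\in\mathcal D_t:\sigma_{z'}<\sigma_z\}\supset A^z .
\]
Integrating over $\lambda$, and using \eqref{eq:h} to return to simple random walk, we get
\[
h_{\hat A_t}(y)\,p(y)^2\le2\int_0^1\sum_{z\in\mathcal D_t}\prob_y(S\text{ reaches $z$ before }\tau_{C_z}\wedge\nu_\lambda)\,h_{C_z}(z)\,d\lambda .
\]
Sum this over the edges $x\to y$ in \eqref{eq:ent}. Reverse each path from $y$ to $z$ and append the step from $y$ to $x\in C_z$. This divides its probability by $4$, and produces distinct paths from $z$ stopped at $\tau_{C_z}$. Since $C_z\supset A^z$,
\begin{equation}\label{eq:I}
I_t\le8\sum_{z\in\mathcal D_t}m_z\int_0^1\prob_z\big(t\le\theta(z)+Y_{z,\lambda}\big)\,d\lambda,\qquad
Y_{z,\lambda}=\max_{n<\tau_{A^z}\wedge\nu_\lambda}|\Theta(S_n)-\Theta(z)|.
\end{equation}

\emph{Step 4: averaging over $u$.}
The quantities $\sigma_z$, $A^z$ and $Y_{z,\lambda}$ do not depend on $u$. For $Y\ge0$,
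\begin{equation}\label{eq:area}
\operatorname{Leb}\{(u,t):\ \theta(z)<\sigma_z\le t\le\theta(z)+Y\}\le Y^2/2 .
\end{equation}
Write $\Theta(S_n)-\Theta(z)$ as a martingale plus $\sum_{i<n}\Delta\Theta(S_i)$. Apply Doob's inequality to the martingale. For the sum, use $(\sum_ia_i)^2\le2\sum_ia_i\sum_{j\ge i}a_j$ with $a_i=|\Delta\Theta(S_i)|$, and then the Markov property. These give the two terms of $q$:
\[
\ev_zY_{z,\lambda}^2\lesssim\sum_wG_{A^z}(z,w)\,q(w)\,\ind_{\{\beta(w)>\lambda\}}.
\]
Integrating over $\lambda$ and combining \eqref{eq:tel}--\eqref{eq:area}, we find
\[
\int_0^T\operatorname{Ent}(\tilde P_u\,|\,Q_u)\,du\lesssim\mathcal E .
\]

It remains to control $\zeta_2$. If $z\in\mathcal D_t$ and $y$ is a neighbor of $z$, then $h_{A_t}(y)\le h_{A^z}(y)\le4m_z$, since $h_{A^z}$ is harmonic at $z$. So by \eqref{eq:area},
\[
\int_0^T\prob(\zeta_2\le\zeta_1)\,du\lesssim\ev\sum_{z\in\mathcal Z}m_z|\nabla\Theta|^2(z)\le4\mathcal E.
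\]
The last inequality uses the terms $w=z$ of \eqref{eq:tel}, where $\beta(z)=1$.

Sites with $\Theta=2T$ are active throughout $[0,T]$. If $A_T\subset E$ and $\zeta_2>\zeta_1$, all rings into these sites are recorded. Let $Q$ be the average over $u$ of the corresponding marginal of $Q_u$. The inequalities of Pinsker and Jensen finish the proof.
\end{proof}

Let $\mathcal C(\Gamma)$ be the collection of sets $A$ such that $\Gamma\subset A\cup L_0\subset E_K(\Gamma)$ for some $K$.

\begin{proposition}\label{prop:crit}
Let $\Gamma$ be transient. Suppose that for every large $K$ the function $v=g-h_{E_K(\Gamma)}$ satisfies
\begin{equation}\label{eq:crit}
\sum_{|w|\le R}\frac{v(w)^2}{g(w)}=O(R^2\log R).
\end{equation}
Then the SDLA from each $A_0\in\mathcal C(\Gamma)$ is unique in law.
\end{proposition}

\begin{proof}
Fix $T,\eta>0$. By Lemmas \ref{lem:env} and \ref{lem:thin} we can choose $K$ so that $E=E_K(\Gamma)$ is transient and $\prob(A_T\not\subset E)\le\eta$ for every SDLA from $A_0$.

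Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ take $\Theta(w)=2T\chi(\delta\log\log\br w)$. Then
\[
|\nabla\Theta|(w)\lesssim\frac{\delta}{\br w\log\br w},\qquad|\Delta\Theta(w)|\lesssim\frac\delta{\br w^2\log\br w}.
\]
By \eqref{eq:green}, the sum of $G(w,w')$ over $r\le\br{w'}<2r$ is at most $Cr^2\min(r/\br w,\br w/r)$. Hence $\sum_{w'}G(w,w')|\Delta\Theta(w')|\lesssim\delta/\log\br w$, and so
\[
q(w)\lesssim\frac{\delta^2}{\br w^2\log^2\br w}.
\]
By \eqref{eq:crit}, the annulus $2^k\le\br w<2^{k+1}$ contributes at most $C\delta^2/k$ to $\mathcal E$. It contributes nothing unless $\log k\le2/\delta+C$. Therefore $\mathcal E\lesssim\delta$.

As $\delta\to0$ the sets $\{\Theta=2T\}$ exhaust $\BZ^2$. By Proposition \ref{prop:entropy}, the laws of any finitely many $\sigma_e\wedge T$ under two SDLAs from $A_0$ are within $2\eta$ in total variation. Since $\eta$ and $T$ are arbitrary, the two laws agree.
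\end{proof}

\section{Regions under a graph}

In this section $\Gamma$ is a transient set of the form (i), and constants may depend on $\Gamma$ and $K$. We prove the following.

\begin{proposition}\label{prop:graph}
Every such $\Gamma$ satisfies \eqref{eq:crit}.
\end{proposition}

It is convenient to regard the lower half plane as part of $\Gamma$. Put $D=g/\rho$ off $\Gamma$ and $D=0$ on $\Gamma$. With $e_1,e_2$ the coordinate vectors, let
\[
V(w)=g(w+e_1)-g(w),\qquad U(w)=g(w+e_2)-g(w).
\]
Since $\Gamma-e_2\subset\Gamma$, the strong Markov property gives $U(w)=\ev_w[g(S_{\tau_\Gamma}+e_2)]\ge0$ on $\BH$. So $g$ is nondecreasing along each column. We will show that $v\lesssim1+R^{1/2}D$ in $B(0,R)$.

\subsection{Large scale estimates}

\begin{lemma}\label{lem:large}
\begin{enumerate}[(a)]
\item The function $\gamma$ is finite, $\gamma(x)=o(|x|)$, and $w_2-g(w)=o(R)$ uniformly in $w\in\BH\cap B(0,R)$.
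\item $\sum_{|w|\le R}D(w)\lesssim R^2$ and $\sum_{|w|\le R}D(w)^2/g(w)\lesssim R\log R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first coordinate of the conditioned walk is recurrent, so no column is infinite. The rescaled conditioned walk converges to a Brownian motion paired with an independent three-dimensional Bessel process. Hence, for large $|x|$, it hits a column of height $\kappa|x|$ at $x$ with probability at least $c(\kappa)>0$. Transience therefore forces $\gamma(x)=o(|x|)$.

The function $w_2-g(w)$ is nonnegative, at most $w_2$, and harmonic off $\Gamma$. Suppose it exceeds $\kappa R$ somewhere in $B(0,R)$ along a sequence $R\to\infty$. By the Harnack inequality it is then at least $cR$ on $B(Re_2,R/2)$. From these balls the conditioned walk visits $\Gamma$ with probability bounded below. Their union is recurrent, since each is hit with probability bounded below. This contradicts Lemma \ref{lem:01}(b).

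(b) Let $w\notin\Gamma$ and $r=\rho(w)$. By the Beurling estimate there is $C_0$ such that the walk from any point of $B(w,r+1)$ hits $\Gamma$ before leaving $B(w,C_0r)$ with probability at least $1/2$. Comparison with the Green function of this ball then gives $G_\Gamma(y,w)\lesssim1$ for $|y-w|\ge r/2-1$. On $B(w,r/2)$ we have $g\gtrsim g(w)$. Stopping the walk on this ball or on $\Gamma$, we obtain $g(y)\gtrsim g(w)G_\Gamma(y,w)$ for all $y$ adjacent to $\Gamma$. Thus
\[
\sum_{x\in B(w,C_0r)}\Delta g(x)\gtrsim g(w)\,\prob_w\big(S_{\tau_\Gamma}\in B(w,C_0r)\big)\ge g(w)/2 .
\]
By \eqref{eq:flux}, the sum of $g(w)$ over the sites with $|w|\le R$ and $r\le\rho(w)<2r$ is at most $Cr^2R$. Divide by $r$ or by $r^2$, and sum over dyadic $r\le R$.
\end{proof}

In particular the complement of $\Gamma$ is connected, and $g>0$ on it. The next lemma is a boundary Harnack estimate. Related estimates in simply connected lattice domains appear in \cite{Ch}.

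\begin{lemma}\label{lem:bhp}
Let $R$ be a large integer. Suppose that $f$ is subharmonic in $B(0,20R)$, vanishes on $\Gamma$, and satisfies $0\le f\le M(1+D)$. Then $f(w)\lesssim Mg(w)/R$ for $|w|\le R$.
\end{lemma}

\begin{proof}
Let $w\notin\Gamma$ and $\epsilon=f(w)/g(w)$. By the maximum principle there is a path $\pi$ avoiding $\Gamma$, from $w$ to the top or a side of the box $[-8R,8R]\times[0,8R]$, on which $f\ge\epsilon g$. Let $\kappa>0$ be a small constant. If $\pi$ contains a point of height at least $\kappa R$, then $g\gtrsim R$ and $D\lesssim1$ there by Lemma \ref{lem:large}(a). In this case $\epsilon\lesssim M/R$.

Otherwise, by symmetry, we may assume that $\pi$ crosses $\Lambda=[2R,8R]\times[-8R,8R]$ horizontally below height $\kappa R$. Let $O$ be the set of points joined to the top of $\Lambda$ by a path in $\Lambda\setminus\pi$. Then $O\cap\Gamma=\emptyset$, since a path reaching $\Gamma$ could be continued straight down to a vertical crossing disjoint from $\pi$. Define
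\[
F=f-\epsilon g\ \text{ on }O,\qquad F=(f-\epsilon g)_+\ \text{ on }\Lambda\setminus O.
\]
This function is subharmonic in the interior of $\Lambda$. At points of $O\cup\pi$ this holds because $F=f-\epsilon g$ there and $F\ge f-\epsilon g$ everywhere. Any other point has no neighbor in $O$, and $(f-\epsilon g)_+$ is subharmonic both on and off $\Gamma$. Moreover $F=f-\epsilon g+\psi$, where $0\le\psi(y)\le\epsilon\kappa R\,\ind_{\{0<y_2\le\kappa R\}}$.

Let $\phi(y)=\phi_0(y/R-5e_1)$, where $\phi_0\ge0$ is a fixed smooth function supported in the unit disc with $\phi_0(0)>0$. From $\sum F\Delta\phi=\sum\phi\Delta F\ge0$ and Lemma \ref{lem:large}(b),
\[
\epsilon\sum g\Delta\phi\le CR^{-2}\sum_\Lambda(f+\psi)\le CM+C\epsilon\kappa^2R .
\]
On the other hand, by Lemma \ref{lem:large}(a),
\[
\sum g\Delta\phi=\sum_y(y_2)_+\Delta\phi(y)+o(R)=\frac14\sum_{L_0}\phi+o(R)\ge cR.
\]
Here $c$ and $C$ do not depend on $\kappa$. Taking $\kappa$ small gives $\epsilon\lesssim M/R$.
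\end{proof}

\subsection{A weak type inequality}

\begin{lemma}\label{lem:koebe}
There are $r_0>4$ and $c>0$ such that if $\rho(z)\ge r_0$, then with probability at least $c$ the walk from $z$ reaches $\{U+|V|\ge cD(z)\}$ before $\{\rho\le4\}$.
\end{lemma}

\begin{proof}
Let $r=\rho(z)$. Let $J$ be the maximal integer interval containing $z_1$ on which $\gamma<z_2+5r$. It contains every $x$ with $|x-z_1|<r$. The function $\tilde g(y)=g(y)\ind_{\{y_1\in J\}}$ is subharmonic in $B(z,4r)$, since there $g$ vanishes on the columns adjacent to $J$.

We first show that $\tilde g\lesssim g(z)$ on $B(z,3r)$. For $y\in B(z,4r)$ with $y_1\in J$, let $\delta(y)=\min(r,\operatorname{dist}(y_1,\BZ\setminus J))$. There is a Harnack chain of length $O(1+\log(r/\delta(y)))$ which goes up from $z$ and then horizontally to $(y_1,z_2+\lceil10r\rceil)$. Since $g$ is nondecreasing along columns,
\[
\tilde g(y)\lesssim(r/\delta(y))^{C}g(z).
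\]
So $\sum_{B(z,4r)}\tilde g^{\,p}\lesssim r^2g(z)^p$ for a small constant $p\in(0,1)$. Let $s(x)$ be the distance from $x$ to $\BZ^2\setminus B(z,4r)$, and let $x$ maximize $s^2\tilde g^{\,p}$. On $B(x,s(x)/2)$ we have $\tilde g\lesssim\tilde g(x)$, so the mean value inequality gives
\[
\tilde g(x)\lesssim s(x)^{-2}\,\tilde g(x)^{1-p}\,r^2g(z)^p.
\]
Thus $s^2\tilde g^{\,p}\lesssim r^2g(z)^p$ everywhere, which proves the bound on $B(z,3r)$.

Let $a\in\Gamma$ be nearest to $z$. Let $z'$ be a lattice point nearest to $a+\epsilon(z-a)$. The Beurling estimate in $B(a,r)$ gives $g(z')\le g(z)/2$, if $\epsilon$ is a small constant and $r$ is large. So $U+|V|\gtrsim g(z)/r$ at some point within bounded distance of the segment $[z,z']$. Near this segment the second differences of $g$ are $O(g(z)/r^2)$. Hence $U+|V|\gtrsim D(z)$ on a ball of radius $cr$ inside $B(z,(1-\epsilon/2)r)$. The walk hits this ball before leaving $B(z,(1-\epsilon/4)r)$ with probability bounded below.
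\end{proof}

The next lemma adapts the martingale proof of Kolmogorov's weak type inequality for conjugate functions; compare \cite{Bu}.

\begin{lemma}\label{lem:weak}
Let $\rho(w)>4$ and $\lambda>0$. The walk from $w$ reaches $\{\rho\ge r_0,\ D\ge\lambda\}$ before $\{\rho\le4\}$ with probability at most $CD(w)/\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:koebe} and the strong Markov property, it suffices to prove the same bound for reaching $\{U+|V|\ge3\lambda\}$. The difference estimate gives $U(w)+|V(w)|\lesssim D(w)$, so we may assume that $U(w)+|V(w)|<\lambda$.

Let $O=\{\rho>4,\ U<\lambda\}$, and let $O'$ consist of $O$ and its neighbors. Let $\nu$ and $\nu'$ be their exit times. Both $U$ and $V$ are harmonic on $\{\rho>2\}$. As $U\ge0$, we have $\prob_w(U(S_\nu)\ge\lambda)\le U(w)/\lambda$, and $U\le16\lambda$ on $O'$ and its neighbors. For $y\notin\Gamma$,
\[
V(y+e_2)-V(y)=U(y+e_1)-U(y),\qquad V(y)-V(y-e_1)=U(y-e_2)-U(y).
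\]
So on $O$,
\[
|\nabla V|^2(y)\le|\nabla U|^2(y)+|\nabla U|^2(y+e_1)+|\nabla U|^2(y-e_2).
\]
The walk steps from $y\in O$ to each neighbor with probability $1/4$, and these neighbors lie in $O'$. Therefore
\[
\ev_w\sum_{n<\nu}|\nabla V|^2(S_n)\lesssim\ev_w\sum_{n<\nu'}|\nabla U|^2(S_n)\le\ev_wU(S_{\nu'})^2\le16\lambda U(w).
\]
By Doob's inequality, $\max_{n\le\nu}|V(S_n)-V(w)|\ge\lambda$ has probability at most $CU(w)/\lambda$. If the walk reaches $\{U+|V|\ge3\lambda\}$ before $\{\rho\le4\}$, then either this event occurs or $U(S_\nu)\ge\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:graph}}

Let $E=E_K(\Gamma)$ with $K\log2\ge r_0+1$. For $R\ge3$ put
\[
v_R(w)=\ev_w\big[g(S_{\tau_E});\ |S_{\tau_E}|\le R\big].
\]
By \eqref{eq:diff}, $v_R\uparrow v$. We claim that
\begin{equation}\label{eq:vR}
v_R(w)\lesssim1+R^{1/2}D(w)\qquad\text{for all }w\in\BH .
\end{equation}
For $w\in E$ this follows from $g=D\rho$ and \eqref{eq:conn}.

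Let $w\notin E$ and $z=S_{\tau_E}$. Since $z$ has a neighbor outside $E$, we have $\rho(z)\ge r_0$ and $\rho(z)^{3/2}\gtrsim g(z)$. The latter says that $D(z)^2\lesssim\rho(z)$. Also $D(z)^2\lesssim z_2/\rho(z)$ by \eqref{eq:conn}. Multiplying these bounds gives $D(z)\lesssim z_2^{1/4}$. Since $z\in E$, we also have $g(z)\le K^2D(z)^3+KD(z)\log\br z$.

Thus $X=D(z)\ind_{\{|z|\le R\}}$ is at most $CR^{1/4}$, and Lemma \ref{lem:weak} gives $\prob_w(X\ge\lambda)\lesssim D(w)/\lambda$. Integrating this tail bound,
\[
\ev_wX^3\lesssim R^{1/2}D(w),\qquad \ev_wX\lesssim\frac1{\log R}+D(w)\log R .
\]
This proves \eqref{eq:vR}.

Now let $R$ be a large integer, $|w|\le R$, and $R_j=20\cdot2^jR$. The function $v_{R_{j+1}}-v_{R_j}$ is nonnegative, harmonic off $E$, and zero on $\Gamma$ and on $E\cap B(0,R_j)$. It is therefore subharmonic in $B(0,R_j)$. By \eqref{eq:vR} and Lemma \ref{lem:bhp}, its value at $w$ is at most $CR_j^{-1/2}g(w)$. Summing over $j\ge0$ and using $g(w)\le RD(w)$, we get
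\[
v(w)\lesssim1+R^{1/2}D(w).
\]
Since also $v\le g$, it follows that $v^2/g\lesssim1+RD^2/g$ for $|w|\le R$. Lemma \ref{lem:large}(b) now gives \eqref{eq:crit}. \qed

\section{Proof of Theorem \ref{thm:unique}: Uniqueness of the SDLA}

If $\Gamma$ is recurrent, all rates vanish and the only SDLA is constant. So in case (i) we may assume that $\Gamma$ is transient, and then \eqref{eq:crit} holds by Proposition \ref{prop:graph}.

In the other two cases $z_2\lesssim\br z^\alpha$ on $\Gamma$, with $\alpha=1/2$ or $\alpha=4/7$. By the definition of $F_K(\Gamma)$, the same bound holds on $E=E_K(\Gamma)$. From \eqref{eq:ruin},
\begin{equation}\label{eq:mom}
\ev_w\br{S_{\tau_E}}^{\,s}\lesssim\br w^{s}\qquad(0<s<1).
\end{equation}
Hence $w_2-h_E(w)\lesssim\br w^\alpha$. In particular $h_E\not\equiv0$, so $\Gamma$ is transient. Let $|w|\le R$.

In case (ii), note that $x\mapsto(x-h_E(w))^2/x$ is increasing for $x\ge h_E(w)$. So
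\[
\frac{v(w)^2}{g(w)}\le\frac{(w_2-h_E(w))^2}{w_2}\lesssim\frac R{w_2},
\]
and \eqref{eq:crit} follows by summing.

In case (iii), \eqref{eq:conn} gives $g(z)\lesssim\br z^{3/7}$ on $E$. By \eqref{eq:diff} and \eqref{eq:mom}, $v(w)\lesssim R^{3/7}$. Use $v^2/g\le v$ where $w_2\le CR^{4/7}$, and $g(w)\ge w_2/2$ elsewhere. The sum in \eqref{eq:crit} is then
\[
O\big(R\cdot R^{4/7}\cdot R^{3/7}+R\cdot R^{6/7}\log R\big)=O(R^2).
\]

By Theorem \ref{thm:exist} and Proposition \ref{prop:crit}, there is exactly one SDLA law $P_A$ for each $A\in\mathcal C(\Gamma)$. It is the limit of the laws of the finite chains, and so depends measurably on $A$.

By Lemma \ref{lem:env}, $A_s\in\mathcal C(\Gamma)$ a.s. The martingale conditions \eqref{eq:mart} amount to countably many identities. So, given the past up to time $s$, the future is a.s.\ an SDLA from $A_s$. Its law must be $P_{A_s}$, which is the Markov property. \qed

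\section{Proof of Theorem \ref{thm:ergodic}: Ergodicity of the SDLA}

By uniqueness the map $A\mapsto P_A$ commutes with horizontal shifts. Hence the joint law $\prob$ of $A_0$ and $(\sigma_e)$ is stationary.

Let $I$ be an invariant event with $\prob(I)>0$. Let $N_t$ be a c\`adl\`ag version of $\prob(I\mid\mathcal F_t)$, where $(\mathcal F_t)$ is the augmented natural filtration. Since the finite $\sigma_e$ are distinct,
\[
\sum_e\ev\big[(N_{\sigma_e}-N_{\sigma_e-})^2;\ \sigma_e<\infty\big]\le1 .
\]
The infinitely many translates of an edge contribute equally, so every term is zero.

The martingale $M^e$ has finite variation and jumps only at $\sigma_e$. Thus $[N,M^e]=0$, and $NM^e$ is a martingale. It follows that $M^e$ is also a martingale under $\prob(\cdot\mid I)$. By Theorem \ref{thm:unique}, under $\prob(\cdot\mid I)$ the conditional law of the process given $A_0$ is $P_{A_0}$.

The law of $A_0$ under $\prob(\cdot\mid I)$ is stationary and absolutely continuous with respect to its ergodic law under $\prob$, so these two laws agree. Therefore $\prob(\cdot\mid I)=\prob$, and $\prob(I)=1$. \qed

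\section{Proof of Theorem \ref{thm:non}: Non-existence in higher dimensions}

In dimension $d$ the height is $z_d$, the constant $4$ in \eqref{eq:green} becomes $2d$, and $G(y,w)\lesssim y_dw_d|y-w|^{-d}$. The formula for the rates, \eqref{eq:h} and Lemma \ref{lem:01} hold with the same proofs. The first $d-1$ coordinates of the conditioned walk form a lazy simple random walk. Let
\[
\Sigma=\{\pm\lceil j\log^2j\rceil:j\ge2\},\qquad A_0=L_0\cup\{z:\ z_1=z_2=0,\ z_3\in\Sigma\}.
\]
For $d\ge4$ this is $L_0$ together with a family of vertical half lines, so it is connected.

The set $A_0$ is transient. Indeed, the expected time that the first three coordinates spend at $(0,0,n)$ is $O(1/|n|)$. For $d=3$ this follows from the bound on $G$, and for $d\ge4$ from the Green function of $\BZ^3$. Moreover $\sum_{n\in\Sigma}1/|n|<\infty$. On the other hand, recurrence of the planar walk and Lemma \ref{lem:01}(c) show that
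\[
W=\{z:\ z_1=z_2=0,\ z_d>\br z^{1/4}\}
\]
is recurrent.

Let $z\in W$ be far from the origin and $r=C\log^2\br z$. Then $B(z,r)$ contains a point $a\in A_0$, and $B=B(z,2r)$ is disjoint from $L_0$. Let $\nu$ be the exit time of $B$, and let $A\supset A_0$. The Green function of $\BZ^d$ is bounded and $h_A(a)=0$, so
\[
\sum_{x\in B}\Delta h_A(x)\gtrsim\ev_a\sum_{n<\nu}\Delta h_A(S_n)=\ev_ah_A(S_\nu)\gtrsim\ev_zh_A(S_\nu)\ge h_A(z).
\]
The last two steps use the Harnack inequality and subharmonicity. Up to a factor $2d$, the left side is the total rate of the edges with tail in $B$.

Suppose that an SDLA from $A_0$ exists on $[0,T]$, and fix $t\in(0,T]$. Let $N_t$ count the rings of the edges with tail in $B$, and let $\Lambda_t$ be its compensator. Always $N_t\le Cr^d$, while $\Lambda_t\ge ctz_d$ on the event $h_{A_t}(z)\ge z_d/2$. Since $\exp(-N_t+(1-e^{-1})\Lambda_t)$ has mean at most $1$,
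\[
\prob\big(h_{A_t}(z)\ge z_d/2\big)\le\exp\big(C\log^{2d}\br z-ct\br z^{1/4}\big).
\]
This is summable over $z\in W$. So a.s., from all but finitely many $z\in W$, the conditioned walk visits $A_t$ with probability at least $1/2$. By Lemma \ref{lem:01}, $A_t$ is recurrent and $h_{A_t}\equiv0$.

This holds for every $t\in(0,T]$, so all the compensators in \eqref{eq:mart} vanish and a.s.\ no edge rings. Then $A_t=A_0$ is transient, a contradiction. \qed

\end{document}
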